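\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\allowdisplaybreaks[4]

\begin{document}

\title{\large\textbf{UNIQUENESS AND NONUNIQUENESS OF WEAK SOLUTIONS\\
FOR TWO-DIMENSIONAL NONLOCAL\\ CAHN-HILLIARD-NAVIER-STOKES SYSTEMS\\ WITH VARIABLE VISCOSITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The nonlocal Cahn-Hilliard-Navier-Stokes system is a diffuse interface model for two incompressible fluids. In two dimensions its weak solutions are known to be unique when the viscosity is constant. When the viscosity depends on the order parameter, the available results require at least one of the solutions to be strong. We prove that weak solutions are unique for every square integrable initial velocity and every bounded initial order parameter. This holds for regular potentials, for the logarithmic potential and for degenerate mobilities, with no restriction on the viscosity contrast and no initial separation from the pure phases. The external force is arbitrary in the energy class, except for the logarithmic potential with positive mobility, where square integrable forces are covered. We then show that boundedness cannot be dropped: for regular potentials we construct a smooth viscosity, a force and a finite energy initial datum which give rise to two different weak solutions.
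\\
\\
\noindent \textbf{Keywords}: Navier-Stokes equations, nonlocal Cahn-Hilliard equations, variable viscosity, logarithmic potential, weak solutions, uniqueness, nonuniqueness.
\\
\\
\textbf{AMS Subject Classification 2020}: 35A02, 35B65, 35Q30, 45K05, 76D03, 76T06.
\end{abstract}

\section{Introduction}
Let two incompressible viscous fluids of unit density fill a smooth bounded domain $\Omega\subset\R^2$. If their interaction is described by the nonlocal free energy of \cite{GL}, the velocity $u$ and the order parameter $\varphi$ obey
\begin{align}
&\varphi_t+u\cdot\nabla\varphi=\dv(m(\varphi)\nabla\mu),\label{sy1}\\
&\mu=a\varphi-J\ast\varphi+F'(\varphi),\\
&u_t-2\dv(\nu(\varphi)Du)+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,\\
&\dv u=0,
\end{align}
in $\Omega\times(0,T)$, together with
\begin{align}
&m(\varphi)\partial_n\mu=0,\quad u=0\quad\mbox{on }\partial\Omega\times(0,T),\\
&u(0)=u_0,\quad\varphi(0)=\varphi_0\quad\mbox{in }\Omega.\label{sy6}
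\end{align}
Here $Du$ is the symmetric gradient, $\nu$ the viscosity, $m$ the mobility, $F$ a double well potential and $h$ an external force. The convolution with the kernel $J$ is taken over $\Omega$, and $a=J\ast1$.

Global weak solutions were obtained in \cite{CFG} for regular potentials, in \cite{FG} for singular ones and in \cite{FGR} for nonconstant and degenerate mobilities. Frigeri, Grasselli and Krej\v{c}\'{\i} \cite{FGK} proved existence and uniqueness of a strong solution for $u_0\in H^1$ and $\varphi_0\in H^2$, with $\nu$ and $m$ constant and $F$ regular. Uniqueness of weak solutions for constant $\nu$ is due to Frigeri, Gal and Grasselli \cite{FGG}. For variable $\nu$ they proved weak-strong uniqueness (see also \cite{FGGS}) and left the uniqueness of weak solutions open. For singular potentials with constant mobility and variable $\nu$, Gal, Giorgini, Grasselli and Poiatti \cite{GGGP} showed that strong solutions are unique and that weak solutions are strong for positive times. Their uniqueness theorem needs $u_0\in H^1$ and $F'(\varphi_0)\in H^1$. Weak solutions are known to be unique for the local model with variable viscosity \cite{GMT}, and for the Boussinesq system with variable viscosity if the initial temperature is in $H^1$ \cite{HL}. In both cases the scalar has one derivative more than the nonlocal energy provides.

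In this paper we prove that weak solutions to \eqref{sy1}--\eqref{sy6} are unique as soon as $u_0\in L^2$ and $\varphi_0\in L^\infty$ (Theorem \ref{main}). For the logarithmic potential this includes all initial data of finite energy, for instance two unmixed fluids separated by an arbitrarily rough interface. In that case, if the mobility is positive, we ask slightly more of $h$ than the existence theory does, but the forces of \cite{FGK,GGGP} are allowed. For regular potentials finite energy does not imply boundedness, and it is natural to ask whether uniqueness holds under the sole assumptions of \cite{CFG,FGG}. We show that it does not (Theorem \ref{nonuniq}).

The obstacle to uniqueness is the stress $(\nu(\varphi_1)-\nu(\varphi_2))Du_2$ in the equation for the difference of two solutions. Parabolic smoothing controls it for $t>0$, but the class $L^2\times L^\infty$ is invariant under parabolic scaling, so nothing may be lost as $t\to0$. We show that $\varphi$ has a uniform modulus of continuity on the scale $\sqrt t$ (Section \ref{sec:cont}), and that this suffices for scale invariant $L^4$ estimates for the linearized equations (Section \ref{sec:lin}). A duality argument then gives uniqueness (Section \ref{sec:main}). The counterexample is built in Section \ref{sec:non}.

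\section{Notation and known results}
Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, and let $G_{div}$ and $V_{div}$ be the closures of the solenoidal test fields in $L^2(\Omega)^2$ and in $H^1(\Omega)^2$ (see \cite{T}). We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2(\Omega)$ norm and scalar product, $P$ for the Leray projector, $b(u,v,w):=((u\cdot\nabla)v,w)$ and $\nabla^\perp:=(-\partial_2,\partial_1)$. The mean of $f$ is $\overline f$, and $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions with zero mean. For an interval $I$ we set $Q_I:=\Omega\times I$ and $\|\cdot\|_{p,I}:=\|\cdot\|_{L^p(Q_I)}$. If $I=(0,t)$ we write $Q_t$ and $\|\cdot\|_{p,t}$. The embedding $L^\infty(I;H)\cap L^2(I;V)\subset L^4(Q_I)$ will be used throughout.

Our assumptions are the following.
\begin{description}
\item[(H1)] $J\in W^{1,1}(\R^2)$ is even.
\item[(H2)] $\nu$ and $m$ are locally Lipschitz on $\R$, and $0<\nu_*\le\nu\le\nu^*$.
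\item[(H3)] One of these three conditions holds.
\begin{description}
\item[(R)] $F\in C^2(\R)$ and $0<m_*\le m\le m^*$.
\item[(D)] $F\in C^2(-1,1)$ and $mF''$ extends continuously to $[-1,1]$.
\item[(L)] $F(s)=\frac\theta2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)+F_2(s)$ with $\theta>0$ and $F_2\in C^2([-1,1])$, and $m>0$ on $[-1,1]$.
\end{description}
\item[(H4)] $\sigma(x,s):=m(s)(a(x)+F''(s))\ge c_0>0$ wherever it is defined.
\end{description}
The model case of (D) is the logarithmic potential with $m(s)=1-s^2$. Let
$$g(\varphi):=m(\varphi)(\varphi\nabla a-\nabla J\ast\varphi),\qquad K(\varphi):=\varphi\,\nabla J\ast\varphi-\tfrac12\varphi^2\nabla a .$$
Then $m(\varphi)\nabla\mu=\sigma(\cdot,\varphi)\nabla\varphi+g(\varphi)$, and $\mu\nabla\varphi-K(\varphi)$ is a gradient.

\begin{defn}\label{def}
Let $u_0\in G_{div}$, $\varphi_0\in H$ and $h\in L^2(0,T;V_{div}')$. A \emph{weak solution} is a pair $[u,\varphi]$ such that
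$$u\in L^2(0,T;V_{div})\cap H^1(0,T;V_{div}'),\qquad\varphi\in L^2(0,T;V)\cap H^1(0,T;V'),$$
$\sigma(\cdot,\varphi)\nabla\varphi\in L^2(Q_T)^2$, \eqref{sy6} holds and, for a.e. $t$, all $\zeta\in V$ and all $v\in V_{div}$,
\begin{align}
&\langle\varphi_t,\zeta\rangle+(\sigma(\cdot,\varphi)\nabla\varphi+g(\varphi)-u\varphi,\nabla\zeta)=0,\label{w1}\\
&\langle u_t,v\rangle+2(\nu(\varphi)Du,Dv)+b(u,u,v)=(K(\varphi),v)+\langle h,v\rangle.\label{w2}
\end{align}
We also require $|\varphi|\le1$ a.e. in $Q_T$ in case (D), and $|\varphi|<1$ a.e. in $Q_T$ in case (L).
\end{defn}

A weak solution is continuous with values in $G_{div}\times H$ and conserves $\overline\varphi$. In particular $|\overline{\varphi}_0|<1$ in case (L). The two-dimensional weak solutions considered in \cite{FG,FGG,FGK} satisfy Definition \ref{def}. We refer to these papers and to \cite{CFG,FGR} for existence, which will not be used below.

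The next fact is known for constant mobility (cf. \cite{BH,FGK}). We include a proof because we need it for every weak solution.

\begin{lem}\label{bdd}
In case (R), if $\varphi_0\in L^\infty(\Omega)$ then $\varphi\in L^\infty(Q_T)$.
\end{lem}
\begin{proof}
Suppose $\varphi\in L^p(Q_T)$ with $p\ge2$. Test \eqref{w1} by $|\varphi^n|^{p-2}\varphi^n$, where $\varphi^n$ is the truncation of $\varphi$ at $\pm n$. Since $\|g(\varphi)\|_{L^p}\le C\|\varphi\|_{L^p}$, this bounds $|\varphi^n|^{p/2}$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Letting $n\to\infty$ we get
$\|\varphi\|_{2p,T}^p\le C(\|\varphi_0\|_{L^\infty}^p+p^2\|\varphi\|_{p,T}^p)$,
with $C$ independent of $p$. It remains to iterate over $p=2,4,8,\dots$
\end{proof}

We shall work with two linear problems on an interval $I=(t_1,t_2)\subset(0,T)$:
\begin{align}
&z_t-2\dv(\kappa Dz)+\mathcal U\nabla z+\nabla\pi=f_0+\dv f_1,\quad\dv z=0,\quad z|_{\partial\Omega}=0,\label{St}\\
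&\psi_t-\Delta(\kappa\psi)=\dv f_0+\Delta f_1.\label{He}
\end{align}
Here $\kappa$ is measurable with $0<\kappa_*\le\kappa\le\kappa^*$, the data $f_0,f_1$ are in $L^2(Q_I)$, and $\mathcal U\in L^4(Q_I)$ is a field of linear maps from matrices to vectors. Equation \eqref{He} is tested by all $\zeta\in H^2(\Omega)$ with $\partial_n\zeta=0$, all space derivatives being moved onto $\zeta$.

Since $|(\mathcal U\nabla z,z)|\le C\|\mathcal U\|_{L^4}\|\nabla z\|^{3/2}\|z\|^{1/2}$, problem \eqref{St} has exactly one solution $z\in C(\overline I;G_{div})\cap L^2(I;V_{div})$ for each $z(t_1)\in G_{div}$. This is the solution we always mean. Its time derivative lies in $L^2(I;V'_{div})+L^{4/3}(Q_I)$, and the product rule for two such functions follows by projecting on the Stokes eigenfunctions.

\begin{lem}\label{const}
Let $\kappa$ be constant, $\mathcal U=0$ and $2\le p<\infty$. If the initial value and $f_0$ vanish, then the solutions of \eqref{St} and \eqref{He} satisfy $\|\nabla z\|_{p,I}\le C\|f_1\|_{p,I}$ and $\|\psi\|_{p,I}\le C\|f_1\|_{p,I}$. For general data,
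\begin{align}
\|\nabla z\|_{4,I}&\le C\big(\|\nabla z(t_1)\|+\|f_0\|_{2,I}+\|f_1\|_{4,I}\big),\label{L4S}\\
\|\psi\|_{4,I}&\le C\big(\|\psi(t_1)\|+\|f_0\|_{2,I}+\|f_1\|_{4,I}\big).\label{L4H}
\end{align}
The constants depend only on $\Omega,T,p,\kappa_*,\kappa^*$.
\end{lem}

The $L^p$ bounds express the maximal regularity of the Neumann Laplacian \cite{LSU} and of the Stokes operator $S$ \cite{GS}, the latter combined with $\|S^{1/2}v\|_{L^p}\simeq\|\nabla v\|_{L^p}$ \cite{Gi}. The remaining terms in \eqref{L4S} and \eqref{L4H} come from the usual $H^1$ and $L^2$ energy estimates.

\section{Uniqueness of weak solutions in two dimensions}\label{sec:main}
Our main result reads as follows.

\begin{thm}\label{main}
Assume (H1)--(H4) and let $u_0\in G_{div}$, $\varphi_0\in L^\infty(\Omega)$ and $h\in L^2(0,T;V_{div}')$. In case (L) suppose also that
\begin{equation}
h=h_0+\dv h_1,\qquad h_0\in L^2(Q_T)^2,\quad h_1\in L^4(Q_T)^{2\times2}.\label{force}
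\end{equation}
Then \eqref{sy1}--\eqref{sy6} has at most one weak solution on $[0,T]$.
\end{thm}

\begin{oss}
The proof uses only that $a$ is Lipschitz. Hence it also applies to the form $\mu=F'(\varphi)-J\ast\varphi$ adopted in \cite{GGG,GGGP}.
\end{oss}

\begin{oss}
We do not know whether \eqref{force} can be removed in case (L). Nor do we treat potentials more singular than the logarithmic one when the mobility is positive.
\end{oss}

For $x_0\in\overline\Omega$ and $t_0\in(0,T]$ let $\Omega_r:=\Omega\cap B_r(x_0)$ and $Z_r:=\Omega_r\times(t_0-r^2,t_0)$. We call $\kappa\in L^\infty(Q_T)$ \emph{slowly varying} if for every $\e>0$ there is $\delta\in(0,1)$ such that
$$\osc_{Z_r}\kappa\le\e\qquad\mbox{for all }x_0\in\overline\Omega,\quad t_0\in(0,T],\quad r\le\delta\sqrt{t_0},$$
where $\osc$ is the essential oscillation. A uniformly continuous function of $x$ and of finitely many slowly varying functions is slowly varying. Theorem \ref{main} rests on two propositions, which are proved in the next two sections.

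\begin{prop}\label{cont}
Assume (H1)--(H4). If $[u,\varphi]$ is a weak solution with $\varphi_0\in L^\infty(\Omega)$, then $\varphi$ is slowly varying.
\end{prop}

\begin{prop}\label{lin}
Let $\kappa$ be slowly varying, with $0<\kappa_*\le\kappa\le\kappa^*$. There are $\delta\in(0,1)$ and $C>0$ such that, on every $I=(t_1,t_2)\subset(0,T)$ with $|I|\le\delta t_1$,
\begin{itemize}
\item[(i)] the solution of \eqref{St} satisfies \eqref{L4S} if $\|\mathcal U\|_{4,I}\le\delta$, and the same is true for the backward problem, with $z(t_2)$ in place of $z(t_1)$;
\item[(ii)] every solution $\psi\in L^4(Q_I)$ of \eqref{He} satisfies \eqref{L4H}.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[u_i,\varphi_i]$, $i=1,2$, be weak solutions with the same data, and set $w:=u_1-u_2$ and $\psi:=\varphi_1-\varphi_2$. The $\varphi_i$ are bounded by Lemma \ref{bdd} or by definition. It suffices to show that the solutions agree on some interval $[0,T_*]$, since the argument can then be restarted at the last time up to which they agree. Constants may depend on the two solutions, but not on $T_*$. As in \cite{GMT,GGGP}, we measure $w$ in a norm weaker than the energy norm. Our choice is the scale invariant quantity
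$$X:=\sup_{0<t\le T_*}t^{-1/2}\|w\|_{2,t}<\infty .$$

\textbf{Step 1. Estimate of $\psi$ in $L^2$}

This step follows \cite{FGG,FGR}. Let $\beta(x,s):=\int_0^s\sigma(x,r)dr$ and $\widetilde g(\varphi):=g(\varphi)-\nabla a\int_0^\varphi m$. Then $\sigma\nabla\varphi_i+g(\varphi_i)=\nabla[\beta(\cdot,\varphi_i)]+\widetilde g(\varphi_i)$, and $\beta(\cdot,\varphi_i(t))\in V$ for a.e. $t$ (in case (L), truncate $\varphi_i$ and use Poincar\'e's inequality). Therefore
\begin{equation}
\psi_t-\Delta(\kappa\psi)=\dv\big(\widetilde g(\varphi_1)-\widetilde g(\varphi_2)-u_1\psi-w\varphi_2\big),\quad\kappa:=\int_0^1\sigma(\cdot,\varphi_2+s\psi)ds.\label{psi}
\end{equation}
We have $\kappa\ge c_0$ and $\|\widetilde g(\varphi_1)-\widetilde g(\varphi_2)\|+\|K(\varphi_1)-K(\varphi_2)\|\le C\|\psi\|$. Test \eqref{psi} by $\mathcal N\psi$ and put $Y:=\|\nabla\mathcal N\psi\|$. Since $\|\nabla\mathcal N\psi\|_{L^4}^2\le CY\|\psi\|$, Young's inequality gives
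$$\frac d{dt}Y^2+c_0\|\psi\|^2\le C(1+\|u_1\|_{L^4}^4)Y^2+C\|w\|Y .$$
By Gronwall's lemma,
\begin{equation}
\|\psi\|_{2,t}\le C\int_0^t\|w\|\,ds\le CtX,\qquad t\le T_*.\label{psi2}
\end{equation}

\textbf{Step 2. The dual problem}

Fix $t\le T_*$ and let $z$ solve the backward Stokes problem
$$-z_s-2\dv(\nu(\varphi_1)Dz)+\mathcal U\nabla z+\nabla\pi=w\quad\mbox{in }Q_t,\qquad z(t)=0,$$
where $(\mathcal U\nabla z,v):=-b(u_1,z,v)-b(v,z,u_2)$. The energy estimate yields
\begin{equation}
\sup_{s\le t}\|z(s)\|^2+\|\nabla z\|_{2,t}^2\le Ct\|w\|_{2,t}^2.\label{zen}
\end{equation}
By Proposition \ref{cont}, Proposition \ref{lin} applies to $\nu(\varphi_1)$, to $\nu(\varphi_2)$ and, in cases (R) and (D), to the coefficient $\kappa$ of \eqref{psi}. Let $\delta$ be suitable for all of them. Take $T_*$ so small that $\mathcal U$, $u_1$ and $u_2$ are small in $L^4(Q_{T_*})$, and set
$$t_k:=(1+\delta)^{-k/2}t,\qquad I_k:=(t_{k+1},t_k),\qquad k\ge0 .$$
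Proposition \ref{lin} can be used on any subinterval of $(t_{k+2},t_k)$. For $k\ge1$ choose $s\in I_{k-1}$ with $t_k\|\nabla z(s)\|^2\le C\|\nabla z\|_{2,I_{k-1}}^2$, and for $k=0$ take $s=t$. We apply part (i) on $(t_{k+1},s)$ and sum over $k$. By \eqref{zen},
\begin{equation}
\sum_kt_k\|\nabla z\|_{4,I_k}^2\le C\|\nabla z\|_{2,t}^2+Ct\|w\|_{2,t}^2\le Ct\|w\|_{2,t}^2.\label{z4}
\end{equation}
Testing the difference of the equations \eqref{w2} by $z$, we find
$$\|w\|_{2,t}^2=\int_0^t\Big[(K(\varphi_1)-K(\varphi_2),z)-2\big((\nu(\varphi_1)-\nu(\varphi_2))Du_2,Dz\big)\Big]ds .$$
H\"older's inequality on each $Q_{I_k}$ and \eqref{psi2}--\eqref{z4} now give
\begin{equation}
t^{-1/2}\|w\|_{2,t}\le Ct^{3/2}X+C\mathcal R^{1/2},\qquad\mathcal R:=\sum_kt_k^{-1}\|\psi\nabla u_2\|_{4/3,I_k}^2.\label{wR}
\end{equation}

\textbf{Step 3. Estimate of $\mathcal R$ and conclusion}

In cases (R) and (D), by \eqref{psi2} there is $s\in I_{k+1}$ with $\|\psi(s)\|\le Ct_k^{1/2}X$. Proposition \ref{lin}(ii), applied to \eqref{psi} on $I=(s,t_k)$, gives
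$$\|\psi\|_{4,I}\le Ct_k^{1/2}X+C\|u_1\|_{4,I}\|\psi\|_{4,I}.$$
The last term is absorbed if $T_*$ is small. Hence
$$\mathcal R\le\sum_kt_k^{-1}\|\psi\|_{4,I_k}^2\|\nabla u_2\|_{2,I_k}^2\le CX^2\|\nabla u_2\|_{2,t}^2 .$$

In case (L) we put the $L^4$ norm on $\nabla u_2$ instead. The field $u_2$ solves \eqref{St} with coefficient $\nu(\varphi_2)$, $\mathcal U\nabla z=(u_2\cdot\nabla)z$, $f_0=K(\varphi_2)+h_0$ and $f_1=h_1$. Starting from a suitable time in $I_{k+1}$, Proposition \ref{lin}(i) gives $t_k\|\nabla u_2\|_{4,I_k}^2\le C\|\nabla u_2\|_{2,I_{k+1}}^2+Ct_k$. So, by \eqref{psi2},
$$\mathcal R\le\sum_kt_k^{-1}\|\psi\|_{2,I_k}^2\|\nabla u_2\|_{4,I_k}^2\le CX^2\big(\|\nabla u_2\|_{2,t}^2+t\big).$$

In all cases \eqref{wR} implies $X\le C(\|\nabla u_2\|_{2,T_*}+T_*^{1/2})X$. Thus $X=0$ for small $T_*$, and then $\psi=0$ in $Q_{T_*}$ by \eqref{psi2}.
\end{proof}

\section{Continuity of the order parameter}\label{sec:cont}
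Here we prove Proposition \ref{cont}. We use only \eqref{w1} and the fact that $\varphi$ and $g=g(\varphi)$ are bounded, and we write $\sigma$ for $\sigma(\cdot,\varphi)$. Everything applies equally to $-\varphi$.

There is $r_\Omega\in(0,1)$ such that, for $r\le r_\Omega$, each $\Omega_r$ is star-shaped with respect to a ball of radius $r/8$. Thus $|\Omega_r|\simeq r^2$, and the scaled Sobolev and Poincar\'e inequalities hold uniformly on these sets. We always take $r\le r_\Omega$. We also fix $\e\in(0,1)$, with $\e<1-|\overline\varphi_0|$ in case (L). Constants may depend on $\e$ and on the solution, but never on $x_0$, $t_0$ or $r$.

We start with a De Giorgi lemma on intrinsically scaled cylinders (cf. \cite{DB,LSU}).

\begin{lem}\label{DG}
For every $\Lambda\ge1$ there is $\e_0>0$ with the following property. Let $M\in\R$, $\lambda\ge r$, $0<\tau\le\min\{r^2,t_0\}$ and $Z:=\Omega_r\times(t_0-\tau,t_0)$. Suppose that $v:=M-\varphi$ is positive a.e. in $Z$, and that
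$$\Lambda^{-1}\le\frac{\tau\,\sigma v}{r^2\lambda}\le\Lambda\quad\mbox{a.e. in }Z\cap\{v<\lambda\},\qquad\int_Z\Big(\log_+\frac\lambda v\Big)^2\le\e_0\tau r^2 .$$
Then $v\ge e^{-1/2}\lambda$ a.e. in $\Omega_{r/2}\times(t_0-\tau/2,t_0)$.
\end{lem}
\begin{proof}
Divide lengths by $r$, times by $\tau$ and $v$ by $\lambda$. The coefficients become $\tau\sigma/r^2$, $\tau u/r$ and $\tau g/(r\lambda)$, and neither the space-time $L^4$ norm of $u$ nor the supremum of $|g|$ increases. So we may assume $r=\tau=\lambda=1$. Let $f:=\log_+(1/v)$, so that $\sigma\nabla\varphi=\sigma v\nabla f$ where $f>0$.

Let $k\in[0,1/2]$ and let $\zeta$ be a cutoff vanishing near $\partial B_1(x_0)$ and at time $t_0-1$. We test by $\zeta^2(f-k)_+$, truncating $f$ first. With $\Phi:=\int_0^f(s-k)_+e^{-s}ds\le\mathbf 1_{\{f>k\}}$ we obtain
\begin{multline}
\sup_t\int_\Omega\zeta^2\Phi+\int_Z|\nabla(\zeta(f-k)_+)|^2\\
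\le C\int_{\{\zeta>0,\,f>k\}}\Big((f-k)^2|\nabla\zeta|^2+1+|\zeta_t|+|u||\nabla\zeta|\Big).\label{cacc}
\end{multline}
Let $k_n:=(1-2^{-n})/2$, let $Z^n\subset Z$ be the cylinder with radius and height $1-k_n$ and top time $t_0$, and let $X_n:=\int_{Z^n}(f-k_n)_+^2\le\e_0\le1$. Choose $k=(k_n+k_{n+1})/2$, and $\zeta$ equal to one on $Z^{n+1}$ and to zero outside $Z^n$. As $|Z^n\cap\{f>k\}|\le C4^nX_n$ and $u\in L^4$, the right side of \eqref{cacc} is at most $C^{n+1}X_n^{3/4}$. The time sections $E(t)$ of $Z^{n+1}\cap\{f>k_{n+1}\}$ satisfy $|E(t)|\le C4^n\int_\Omega\zeta^2\Phi$. By the embedding $H^1\subset L^8$,
$$X_{n+1}\le\int|E(t)|^{3/4}\|\zeta(f-k)_+\|_{L^8}^2\,dt\le C^{n+1}X_n^{21/16}.$$
Hence $X_n\to0$ if $\e_0$ is small.
\end{proof}

In case (L) we also have to push $\varphi$ away from the pure phases. Separation for positive times is well known \cite{GGG,GGGP}. What we need is a local version whose constants do not depend on the scale. The proof uses the equation in the whole of $\Omega$, with the conformal factor of the round sphere as a weight. This function is familiar from the theory of logarithmic diffusion (see \cite{V}).

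\begin{lem}\label{sep}
Assume (L). For every sufficiently small $\delta\in(0,1)$ there is $c_1\in(0,1)$ such that the following holds. If $r\le c_1$, $t_1:=t_0-\delta r^2\ge0$ and $\varphi(t_1)\le1-\e$ on at least half of $\Omega_r$, then $\varphi\le1-c_1$ a.e. in $Z_{c_1r}$.
\end{lem}
\begin{proof}
Set
$$v:=1-\varphi,\qquad\omega:=\Big(1+\frac{|x-x_0|^2}{r^2}\Big)^{-2},\qquad d\mm:=r^{-2}\omega\,dx,\qquad f:=\log_+\frac{\e\omega}v .$$
Then $\mm(\Omega)\le\pi$, $\|\nabla\omega\|\le C$ and $-\Delta\log\omega=8r^{-2}\omega$. The exterior ball condition gives $(x-x_0)\cdot n\ge-C|x-x_0|^2$ on $\partial\Omega$, so that $\partial_n\log\omega\le C$ there.

\textbf{Step 1. A family of differential inequalities}

On $\{f>0\}$ we have $v<\e\omega$. By (L), on this set $c\le\sigma v\le C$ and $|\sigma v-\theta_1|\le C\omega$, where $\theta_1:=m(1)\theta/2$. In \eqref{w1} we may replace $-u\varphi$ by $uv$. The flux on $\{f>0\}$ is then
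$$\sigma v\nabla f-\theta_1\nabla\log\omega+g_1,\qquad|g_1|\le C(1+|u|+|\nabla\omega|),$$
and the last bound is controlled in $L^\infty(0,T;H)$. For $k\ge0$ and $j\ge1$ define $f_{k,j}:=\min\{(f-k)_+,j\}$ and
$$\Phi_j(s):=\frac1{1-e^{-j}}\int_0^{s_+}\min\{y,j\}e^{-y}dy,\qquad Y_{k,j}:=\int_\Omega\Phi_j(f-k)\,d\mm .$$
The function $\Phi_j$ increases from $0$ to $1$. Since $f_{k,j}$ is a Lipschitz function of $(x,\varphi)$, it is an admissible test function, $Y_{k,j}$ is absolutely continuous, and
$$\e(1-e^{-j})e^{-k}r^2Y_{k,j}'+c\|\nabla f_{k,j}\|^2\le C\|\nabla f_{k,j}\|+8\theta_1\int_\Omega f_{k,j}\,d\mm+C\int_{\partial\Omega}f_{k,j}.$$
Now $f_{k,j}$ vanishes on $\{v\ge\e\}$, whose measure is bounded below because $\overline v>\e$ and $v\le2$. The boundary term is therefore at most $C\|\nabla f_{k,j}\|$. With constants independent of $k$ and $j$, we get
\begin{equation}
\e(1-e^{-j})e^{-k}r^2Y_{k,j}'+c\|\nabla f_{k,j}\|^2\le C+C\int_\Omega f_{k,j}\,d\mm.\label{Y1}
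\end{equation}

In particular $Y_{0,1}'\le Cr^{-2}$. By assumption $Y_{0,1}(t_1)\le\mm(\Omega)-3c_2$ for some $c_2>0$. If $\delta$ is small, then $Y_{0,1}\le\mm(\Omega)-2c_2$ on $[t_1,t_0]$. So there is $k_0$, which we take with $e^{-k_0}\le\delta$, such that $\mm(\{f(t)\le k_0\})\ge c_2$ on this interval.

If $\zeta\in V$ vanishes on a set of $\mm$-measure at least $c_2$, then $\|\zeta\|_{L^4(\mm)}\le C\|\nabla\zeta\|$. To see this, extend $\zeta-\overline\zeta$ to $\R^2$ with comparable Dirichlet integral and apply the Sobolev-Poincar\'e inequality on the sphere. Under stereographic projection $4\mm$ is the area measure, and the Dirichlet integral is unchanged. Thus \eqref{Y1} gives
\begin{equation}
\e(1-e^{-j})e^{-k}r^2Y_{k,j}'+c_3\|f_{k,j}\|_{L^4(\mm)}^2\le C_3\quad\mbox{on }(t_1,t_0),\quad k\ge k_0,\ j\ge1.\label{Y2}
\end{equation}

\textbf{Step 2. High level sets are small at every time}

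For $k\ge k_0$ put
$$A_k(t):=\mm(\{f(t)>k\}),\qquad\alpha_k:=\sup\{A_k(t):\ t_0-e^{-k}r^2\le t\le t_0\}.$$
Then $\alpha_k$ is nonincreasing, and $\Phi_j(l)A_{k+l}\le Y_{k,j}\le A_k$ for $l\ge0$. Given $\eta\in(0,1)$, we claim that there are $l,c_4>0$, independent of $k$, such that
\begin{equation}
\alpha_{k+l}>\eta\quad\Longrightarrow\quad\alpha_k\ge\alpha_{k+l}+c_4.\label{drop}
\end{equation}
Fix $j\ge1$ with $c_3j^2(\eta/4)^{1/2}\ge C_3+1$, and let $l$ satisfy $\Phi_1(l-j)\ge1/2$. Take any $s\in[t_0-e^{-k-l}r^2,t_0]$ with $A_{k+l}(s)>\eta$. Then $Y_{k+j,1}(s)\ge\eta/2$, while $Y_{k+j,1}'\le Ce^{k+j}r^{-2}$ by \eqref{Y2}. It follows that
$$A_{k+j}\ge Y_{k+j,1}\ge\eta/4\quad\mbox{on }[s',s],\qquad s':=s-c\eta e^{-k-j}r^2\ge t_0-e^{-k}r^2,$$
for a small $c>0$. On $[s',s]$ we thus have $\|f_{k,j}\|_{L^4(\mm)}^2\ge j^2(\eta/4)^{1/2}$, and \eqref{Y2} gives $Y_{k,j}'\le-e^kr^{-2}$. Consequently
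$$\alpha_k\ge Y_{k,j}(s')\ge Y_{k,j}(s)+c\eta e^{-j}\ge A_{k+l}(s)-\pi(1-\Phi_j(l))+c\eta e^{-j}.$$
For large $l$ this proves \eqref{drop}. Since $\alpha_{k_0}\le\pi$, we conclude that $\alpha_k\le\eta$ for some $k=k(\eta)$ independent of $x_0,t_0,r$.

\textbf{Step 3. The pointwise bound}

With this $k$, let $\tau:=e^{-k}r^2$ and $\lambda:=\e e^{-k}/4$. Integrate \eqref{Y2} over $(t_0-\tau,t_0)$ and let $j\to\infty$. By H\"older's inequality,
$$\int_{t_0-\tau}^{t_0}\int_\Omega(f-k)_+^2\,d\mm\,dt\le\eta^{1/2}\int_{t_0-\tau}^{t_0}\|(f-k)_+\|_{L^4(\mm)}^2dt\le C\eta^{1/2}\tau .$$
On $\Omega_r$ we have $\omega\ge1/4$, hence $\log_+(\lambda/v)\le(f-k)_+$. Moreover $\tau\sigma v/(r^2\lambda)=4\sigma v/\e$ is bounded above and below on $\{v<\lambda\}$, independently of $\eta$. We fix $\eta$ small and apply Lemma \ref{DG} for $r\le\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
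We show that there is $c_5\in(0,1)$ such that
\begin{equation}
r\le c_5,\quad4r^2\le t_0,\quad\osc_{Z_{2r}}\varphi\ge2\e\quad\Longrightarrow\quad\osc_{Z_{c_5r}}\varphi\le\osc_{Z_{2r}}\varphi-c_5.\label{red}
\end{equation}
Starting from a small fixed multiple of $\sqrt{t_0}$ and applying \eqref{red} a bounded number of times, we then bring the oscillation below $2\e$, as required.

In case (L) let $\delta$ and $c_1$ be given by Lemma \ref{sep} for both $\varphi$ and $-\varphi$. Otherwise let $\delta=1/2$. Put $t_1:=t_0-\delta r^2$ and $M:=\operatorname{ess\,sup}_{Z_{2r}}\varphi$. Changing the sign of $\varphi$ if necessary, we may assume that $\varphi(t_1)\le M-\e$ on at least half of $\Omega_r$. If (L) holds and $M\ge1-c_1/2$, then \eqref{red} follows from Lemma \ref{sep}. In all other cases
$$c_0\le\sigma\le C\qquad\mbox{on }Z_{2r}\cap\{\varphi>M-\e\},$$
because under (L) we have $-1+\e\le\varphi\le1-c_1/2$ on this set.

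We now use Moser's logarithmic estimate \cite{Mo}. For $N$ large let
$$\eta:=\e e^{-N},\qquad v:=M+\eta-\varphi,\qquad f:=\log_+(\e/v),$$
so that $0\le f\le N$ in $Z_{2r}$, and suppose $r\le\eta$. Take $\zeta=\zeta(x)\in[0,1]$ equal to one on $\Omega_r$ and supported in $B_{2r}(x_0)$, with $|\nabla\zeta|\le C/r$ and $\int_{\Omega\setminus\Omega_r}\zeta^2\le|\Omega_r|/4$. Test \eqref{w1} by $\zeta^2(1/v-1/\e)_+$. The convective term is at most $\|u\|\|\zeta\nabla f\|$ in absolute value, and $\|\zeta g/v\|\le Cr/\eta\le C$. Hence
$$\frac d{dt}\int_\Omega\zeta^2(f-1+e^{-f})+c\|\zeta\nabla f\|^2\le C,$$
with constants independent of $N$. We also have $\int_\Omega\zeta^2f(t_1)\le\frac34N|\Omega_r|$. So the mean of $f(t)$ over $\Omega_r$ is at most $\frac34N+C$ for $t\in[t_1,t_0]$, and $\int_Z|\nabla f|^2\le CNr^2$, where $Z:=\Omega_r\times(t_1,t_0)$. Poincar\'e's inequality gives
$$|Z\cap\{v<2\eta\}|=|Z\cap\{f>N-\log2\}|\le Cr^4/N .$$
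Since $v\ge\eta$, Lemma \ref{DG} applies with $\lambda=2\eta$, $\tau=\delta r^2$ and $\Lambda$ independent of $N$, once $N$ is fixed large enough. It yields $v\ge2e^{-1/2}\eta$, hence $\varphi\le M-\eta/5$, in the smaller cylinder. This proves \eqref{red}.
\end{proof}

\section{Linear problems with slowly varying coefficients}\label{sec:lin}
For the $L^p$ theory of Stokes systems with variable coefficients we refer to \cite{BP,DKP}. Here we need the no-slip condition, data in divergence form, and constants which are uniform in the length scale of the coefficient. We obtain these by freezing the coefficient and using a commutator estimate.

For a constant $k\in[\kappa_*,\kappa^*]$ let $\mathcal T_k$ denote either the map $f_1\mapsto2Dz$ for \eqref{St} or the map $f_1\mapsto\psi$ for \eqref{He}, where $\kappa=k$ and $\mathcal U$, $f_0$ and the initial value are zero. By Lemma \ref{const} these maps are uniformly bounded in $L^p(Q_I)$.

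\begin{lem}\label{comm}
There is $\ell_0\in(0,1)$ such that, if $\chi:\overline\Omega\to[0,1]$ has Lipschitz constant at most $L$, with $L\ge1$ and $L^2|I|\le\ell_0^2$, then
$$\|\chi\mathcal T_kf-\mathcal T_k(\chi f)\|_{4,I}\le C(L^2|I|)^{1/12}\|f\|_{4,I}.$$
\end{lem}
\begin{proof}
The commutator is bounded in $L^8(Q_I)$. By interpolation it suffices to bound it in $L^2(Q_I)$ by $C(L^2|I|)^{1/4}$. Extend $f$ by zero and take the Laplace transform in $t-t_1$ on the line $\operatorname{Re}\lambda=1/|I|$. By Plancherel's theorem, it is enough to bound the commutator for the resolvent problem by $C\eta$, where
$$\ell:=|\lambda|^{-1/2}\le|I|^{1/2},\qquad\eta:=(L\ell)^{1/2}\le1 .$$
We use the symmetric complex bilinear form $\mathfrak a(z,y):=\int_\Omega(\lambda z\cdot y+k\nabla z:\nabla y)$.

Consider first the Stokes problem. Given $f,f'$ of unit $L^2$ norm, let $z,y\in V_{div}$ solve $\mathfrak a(z,v)=-\int f:\nabla v$ and $\mathfrak a(y,v)=-\int f':\nabla v$ for all $v\in V_{div}$. Then $\ell^{-1}\|z\|+\|\nabla z\|\le C$, and likewise for $y$. By the symmetry of $\mathfrak a$, what we have to show is
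\begin{equation}
\Big|\int_\Omega\chi(f':\nabla z-f:\nabla y)\Big|\le C\eta.\label{cm}
\end{equation}
Write $P(\chi z)=\chi z-\nabla q$, where $\Delta q=z\cdot\nabla\chi$ and $\partial_nq=0$. We have $\|\nabla q\|\le\|z\|$ and $\|\nabla q\|_{H^1}\le CL\|z\|$, hence $\|\nabla q\|_{L^2(\partial\Omega)}\le CL^{1/2}\|z\|$. As $\nabla q$ is tangent to $\partial\Omega$, the trace theorem provides $\xi\in H^2\cap H_0^1$ with $\nabla^\perp\xi=\nabla q$ on $\partial\Omega$ and $\|\xi\|_{H^2}\le CL\|z\|$. If $\ell_0$ is small, integration along the normals in the boundary strip $\Gamma$ of width $\ell$ gives
$$\ell^{-1}\|\xi\|_{L^2(\Gamma)}+\|\nabla\xi\|_{L^2(\Gamma)}\le C\big(\ell^{1/2}\|\nabla\xi\|_{L^2(\partial\Omega)}+\ell\|\xi\|_{H^2}\big)\le C\eta\|z\|.$$
Let $\vartheta$ equal one near $\partial\Omega$ and vanish outside $\Gamma$, with $|\nabla^j\vartheta|\le C\ell^{-j}$. Then $z^\chi:=P(\chi z)+\nabla^\perp(\vartheta\xi)$ belongs to $V_{div}$ and
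$$\ell^{-1}\|z^\chi-P(\chi z)\|+\|\nabla z^\chi-\chi\nabla z\|\le C\eta\ell^{-1}\|z\|\le C\eta .$$
Since $\int P(\chi z)\cdot y=\int\chi z\cdot y$, we deduce
$$\int_\Omega\chi f':\nabla z=-\mathfrak a(y,z^\chi)+O(\eta)=-\int_\Omega\chi(\lambda z\cdot y+k\nabla z:\nabla y)+O(\eta).$$
The last integral is symmetric in $z$ and $y$, and \eqref{cm} follows.

For \eqref{He} the transformed operator is $k^{-1}(\lambda R-1)$, where $R:=(\lambda-k\Delta)^{-1}$ is the Neumann resolvent. With $z=Rf$ and $y=Rf'$ we have
$$\int_\Omega f'(\chi Rf-R(\chi f))=\mathfrak a(\chi z,y)-\mathfrak a(z,\chi y)=k\int_\Omega\nabla\chi\cdot(z\nabla y-y\nabla z)=O(L\ell^3).$$
Multiplying by $\lambda$ gives the bound $CL\ell\le C\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $C_0$ bound the operators $\mathcal T_k$ in $L^4$, and let $\e:=1/(4C_0)$. Choose $\delta_1$ such that $r:=\delta_1\sqrt{t_2}\le1$ and $\kappa$ oscillates by at most $\e$ on each set $(\Omega\cap B_r(x))\times I$, provided $|I|\le r^2$. We use nothing else about $\kappa$, so the backward problem needs no separate treatment.

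Take an $\e$-net $k_1,\dots,k_N$ of $[\kappa_*,\kappa^*]$. Let $E_j$ be the set of $x\in\overline\Omega$ such that $|\kappa-k_j|\le2\e$ a.e. in $(\Omega\cap B_r(x))\times I$, and let $\chi_j:=(1-\operatorname{dist}(\cdot,E_j)/r)_+$. Then $\sum_j\chi_j\ge1$, and $|\kappa-k_j|\le2\e$ a.e. where $\chi_j>0$. For $y\in L^4(Q_I)$ set $y_j:=y-\mathcal T_{k_j}((\kappa-k_j)y)$. If $|I|\le\delta t_1$ with $\delta$ small, Lemma \ref{comm} gives
$$\|\chi_jy\|_{4,I}\le\|y_j\|_{4,I}+\tfrac12\|\chi_jy\|_{4,I}+C(\delta/\delta_1^2)^{1/12}\|y\|_{4,I}.$$
The number $N$ does not depend on $r$. Summing over $j$ and fixing $\delta$ small, we obtain
\begin{equation}
\|y\|_{4,I}\le C\max_j\|y_j\|_{4,I}.\label{apriori}
\end{equation}
If $y=\psi$, then $y_j$ solves \eqref{He} with coefficient $k_j$ and the same data. So (ii) follows from Lemma \ref{const}. In the same way \eqref{apriori} bounds $y=2Dz$ by the right side of \eqref{L4S}, if $\mathcal U=0$ and $\nabla z\in L^4(Q_I)$. One more application of Lemma \ref{const}, with $(\kappa-\kappa_*)y$ added to $f_1$, gives \eqref{L4S}.

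To remove the assumption $\nabla z\in L^4(Q_I)$, note that the estimate is uniform for the coefficients $\kappa_*+s(\kappa-\kappa_*)$, $s\in[0,1]$. Hence the operators $f\mapsto f-s(\kappa-\kappa_*)\mathcal T_{\kappa_*}f$ are uniformly bounded below in $L^4(Q_I)$. By the method of continuity they are onto. For $s=1$ this produces a solution with $\nabla z\in L^4(Q_I)$ when $f_0$ and $z(t_1)$ vanish. General data reduce to this case by subtracting the solution with coefficient $\kappa_*$.

Finally, $\|\mathcal U\nabla z\|_{2,I}\le\delta\|\nabla z\|_{4,I}$. After decreasing $\delta$, a contraction argument gives a solution of the full problem \eqref{St} which satisfies \eqref{L4S}. By uniqueness it is the given one.
\end{proof}

\section{Nonuniqueness for unbounded initial data}\label{sec:non}
In this section $m=1$, and $J\in C_c^\infty(\R^2)$ is even and equal to a nonnegative constant on $\Omega-\Omega$. Then $a$ is constant and $g=K=0$. We take $F\in C^\infty(\R)$ such that, for some $q>0$,
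\begin{equation}
C^{-1}(1+|s|)^{2q}\le a+F''(s)\le C(1+|s|)^{2q},\qquad s\in\R.\label{growth}
\end{equation}
Examples are $F(s)=(s^2-1)^2$ with $a>4$, and $F(s)=(1+s^2)^{1+q}-2s^2$ with $a=4$. All the assumptions made on $J$ and $F$ in \cite[Section 2]{FGK} and \cite[Section 2]{FGG} are satisfied.

\begin{thm}\label{nonuniq}
Let $m$, $J$ and $F$ be as above and let $p<\infty$. There exist $T>0$, a viscosity $\nu\in C^\infty(\R)$ with $\frac12\le\nu\le\frac32$, a force $h\in L^2(0,T;V'_{div})$ and $\varphi_0\in L^p(\Omega)$ with $F(\varphi_0)\in L^1(\Omega)$, such that \eqref{sy1}--\eqref{sy6} has two different weak solutions with initial datum $[0,\varphi_0]$. If $q\le1/20$, then $\nu$ can be chosen globally Lipschitz.
\end{thm}

\begin{oss}
By \cite[Theorem 1]{FGG} both solutions satisfy the energy identity. We do not know whether there is such an example with $h=0$, or with the quartic potential and a globally Lipschitz viscosity.
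\end{oss}

As in \cite{ABC}, we prescribe one solution and let it define the force, but the mechanism is different. The first velocity consists of short bursts of oscillating shear, which accumulate at a singular point of $\varphi_0$ as $t\to0$. During each burst the viscosity oscillates in phase with the shear. In the second solution a very small displacement of $\varphi$ reverses this phase. The resulting change of stress acts through the pressure and produces the displacement needed at the next burst.

\begin{proof}
Assume $0\in\Omega$ and identify $\R^2$ with $\mathbb C$. Let $\gamma\in(0,1/10]$ and $\alpha:=\min\{4\gamma,\gamma/(5q)\}$, with $\gamma$ so small that $1/\alpha\ge\max\{p,4,2+2q\}$. We shall choose $\e\le1/20$, $N\ge12$, $c_*>0$ and a large integer $n_0$, in this order. For $n\ge n_0$ put
\begin{gather*}
r_n:=2^{-n},\qquad t_n:=r_n^{2+\gamma},\qquad\tau_n:=r_n^{2+3\gamma},\qquad\delta_n:=c_*r_n^{N+4\gamma},\\
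x_n:=(i/2)^n,\qquad\mathcal B_n:=B_{\e r_n}(x_n),\qquad I_n:=(t_n,t_n+\tau_n),\qquad e_n:=r_n^Nt_n^{1/4},
\end{gather*}
and let $T:=2t_{n_0}$. Only the intervals $I_l$ with $l\ge n$ meet $(0,2t_n)$. Constants below are independent of $n$ and $n_0$, and $O(r_n^\infty)$ means $O(r_n^k)$ for every $k$.

\textbf{Step 1. The data and the first solution}

Let $\beta(s):=as+F'(s)-F'(0)$ and $\rho(x):=\log(1/|x|)$. Let $\Lambda$ be the piecewise affine interpolation of $y\mapsto\beta(e^{\alpha y})$ at the points of $(\mathbb Z+\frac12)\log2$. Define
$$\Theta:=\Lambda^{-1}\circ\beta:(0,\infty)\to\R,\qquad\varphi_0:=\Theta^{-1}(\rho)\simeq|x|^{-\alpha}\in L^{1/\alpha}(\Omega).$$
On the set where $|\Theta-n\log2|\le1/3$, the function $\Theta$ is smooth and $\Theta'\simeq r_n^\alpha$, by \eqref{growth}.

For $u\in L^\infty(0,T;G_{div})\cap L^2(0,T;V_{div})$, equation \eqref{w1} reads $\varphi_t+u\cdot\nabla\varphi=\Delta\beta(\varphi)$. It has a solution $\varphi[u]>0$ with initial datum $\varphi_0$ such that
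\begin{equation}
\|\nabla\beta(\varphi[u])\|_{2,T}+\|\varphi[u](t)\|_{L^{1/\alpha}}+t^\alpha\|\varphi[u](t)\|_{L^\infty}\le C.\label{nash}
\end{equation}
Indeed, for truncated data the equation is uniformly parabolic by the maximum principle. The bounds \eqref{nash} are the energy estimate and the Nash-Moser estimates, in which the drift cancels and only $\beta'\ge c_0$ is used. They allow us to remove the truncation. Testing by $\mathcal N$ as in Section \ref{sec:main} gives uniqueness and, on bounded sets of velocities,
\begin{equation}
\|\varphi[u]-\varphi[u']\|_{2,T}\le C\int_0^T\|u-u'\|_{L^4}\,dt.\label{dep}
\end{equation}

Choose smooth functions $\Pi_1,\Pi_2$ on $\R$ with $\Pi_i(y+1)=-\Pi_i(y)$. We require that $|\Pi_1|\le1$ and $\Pi_1=1$ on $[-\frac38,\frac38]$, and that $\Pi_2''\not\equiv0$ be supported in $\mathbb Z+[-\frac18,\frac18]$ and nonnegative on $[-\frac18,\frac18]$. Then
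\begin{equation}
\Pi_1(y+d)\,\Pi_2''(y)=(-1)^j|\Pi_2''(y)|\qquad\mbox{if }j\in\mathbb Z,\ |d-j|\le\tfrac14.\label{phase}
\end{equation}
Take $\chi\in C_c^\infty(-\frac13,\frac13)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. Set $\nu(s):=1$ for $s\le0$ and
$$\nu(s):=1+\sum_{n\ge n_0}r_n^N\chi(\Theta(s)-n\log2)\,\Pi_1(\Theta(s)/\delta_n),\qquad s>0 .$$
The terms have disjoint supports which go to infinity. So $\nu$ is smooth and
\begin{equation}
|\nu(s)-1|\le\min\{r_{n_0}^N,\ Ce^{-N\Theta(s)}\}.\label{nu}
\end{equation}
The derivative of the $n$-th term is $O(r_n^{\alpha-4\gamma})$. If $q\le1/20$, then $\alpha=4\gamma$ and $\nu$ is globally Lipschitz.

Fix a nonzero function $\zeta\ge0$ in $C_c^\infty(B_1(0)\times(0,1))$, radial in space, and let $\zeta_n$ be its copy rescaled to $\mathcal B_n\times I_n$. Define
$$u^*:=\sum_{n\ge n_0}\delta_n^2\nabla^\perp\big(\zeta_n\Pi_2(\rho/\delta_n)\big),\qquad E:=\nabla^\perp\rho\otimes\nabla\rho+\nabla\rho\otimes\nabla^\perp\rho .$$
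On $\mathcal B_n\times I_n$ we have $|E|\simeq r_n^{-2}$, $|u^*|+\tau_n|u^*_t|\le C\delta_n/r_n$ and
\begin{equation}
2Du^*=\zeta_n\Pi_2''(\rho/\delta_n)E+O(\delta_nr_n^{-2}),\qquad|u^*\cdot\nabla\rho|\le C\delta_n^2r_n^{-2}.\label{ustar}
\end{equation}
Hence $\|\nabla u^*\|_{2,T}^2\le C\sum_n\tau_nr_n^{-2}<\infty$, $u_t^*$ is bounded and $u^*(0)=0$. With $\varphi^*:=\varphi[u^*]$, the pair $[u^*,\varphi^*]$ is a weak solution for the force
$$h:=u_t^*+\dv\big(u^*\otimes u^*-2\nu(\varphi^*)Du^*\big)\in L^2(0,T;V_{div}').$$

Let $\mathcal Sf$ be the solution of the Stokes problem in $Q_T$ with unit viscosity, force $\dv f$ and zero initial value. If $u=u^*+w$ and $\varphi=\varphi[u]$, then $[u,\varphi]$ is a weak solution with the same data provided that $w=\mathcal S\Xi(w)$, where
$$\Xi(w):=2(\nu(\varphi)-\nu(\varphi^*))Du^*+2(\nu(\varphi)-1)Dw-(u\otimes u-u^*\otimes u^*).$$
We look for $w$ in the set
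$$\mathcal K:=\big\{\mathcal S(\Sigma+f):\ \|f\|_{4,2t_n}\le r_n^{-1/2}e_n\ \mbox{ for all }n\ge n_0\big\},$$
where $\Sigma:=\sum_n\Sigma_n$ and $\Sigma_n:=-2r_n^N\zeta_n|\Pi_2''(\rho/\delta_n)|E$. The operator $\mathcal S$ is compact from $L^4(Q_T)$ to $L^2(Q_T)$, so $\mathcal K$ is a compact convex subset of $L^2(Q_T)^2$. All estimates below are uniform in $w\in\mathcal K$.

\textbf{Step 2. The velocity generated by $\Sigma$}

We have $|\Sigma_n|\le Cr_n^{N-2}$. Averaging the periodic factor gives $\|\Sigma_n\|_{1,T}=(c_6+o(1))r_n^N\tau_n$ as $n\to\infty$, where $c_6>0$ does not depend on $N$ or $c_*$. The Stokes flow in the whole plane with force $\dv\Sigma$ is
$$W:=\nabla^\perp\xi,\qquad\xi(t):=\int_0^t\operatorname{curl}\dv(\Gamma_{t-s}\ast\Sigma(s))\,ds,$$
where $\Gamma_0:=\frac1{2\pi}\log|x|$ and $\Gamma_t:=e^{t\Delta}\Gamma_0$. Explicitly,
\begin{equation}
\nabla\Gamma_t=\frac{x}{2\pi|x|^2}\big(1-e^{-|x|^2/4t}\big),\qquad|\nabla^j\Gamma_t|\le C(|x|+\sqrt t)^{-j},\quad j\ge1.\label{oseen}
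\end{equation}
For $t\le2t_n$ and $|x|\ge4r_n$ this yields
\begin{equation}
|\nabla^j\xi|\le Cr_n^N\tau_n|x|^{-2-j}\quad(j=0,1,2),\qquad|\xi_t-\Delta\xi|\le Cr_n^N|x|^{-2}.\label{far}
\end{equation}
Fix $\vartheta\in C_c^\infty(\Omega)$ equal to one near $0$. The field $\mathcal S\Sigma-\nabla^\perp(\vartheta\xi)$ solves the Stokes problem in $\Omega$ with force $\nabla^\perp(\partial_t-\Delta)((1-\vartheta)\xi)$. By \eqref{far}, this force is the divergence of a tensor bounded by $Cr_n^N$ on $Q_{2t_n}$. Lemma \ref{const} and the embedding $W^{1,4}\subset L^\infty$ then give
\begin{equation}
\|\mathcal S\Sigma-W\|_{L^4(0,2t_n;W^{1,4}(\Omega))}\le Ce_n,\qquad\int_0^{2t_n}\|w-W\|_{L^\infty(\Omega)}dt\le Cr_n^{N-1/2}t_n.\label{near}
\end{equation}

For $u=u^*+w$ and a given $n$, let $d^+(t)$ and $d^-(t)$ be the integrals over $(0,t)$ of the supremum and of the infimum of $-u\cdot\nabla\rho$ on the doubled ball $2\mathcal B_n$. We claim that the parameters can be chosen so that, for some $j\in\{1,-1\}$,
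\begin{equation}
|d^\pm|\le2\delta_n\quad\mbox{on }(0,t_n+\tau_n),\qquad|d^\pm-j\delta_n|\le\delta_n/8\quad\mbox{on }I_n.\label{shift}
\end{equation}
By \eqref{ustar} the contribution of $u^*$ is $o(\delta_n)$. In particular, for $u=u^*$ the bounds \eqref{shift} hold with $j=0$. By \eqref{near} the contribution of $w-W$ is $O(r_n^{N+1/2+\gamma})=o(\delta_n)$. Since $\|\nabla^3\Gamma_t\|_{L^1}\le Ct^{-1/2}$, the part of $W$ generated by $\Sigma_n$ contributes
$$O(r_n^{N-3}\tau_n^{3/2})=O(r_n^{N+9\gamma/2})=o(\delta_n).$$

It remains to consider $\Sigma_l$ with $l>n$. Its support is at distance at least $cr_n\gg\sqrt{t_n}$ from $2\mathcal B_n$. By \eqref{oseen}, its contribution to $-W\cdot\nabla\rho$ at $x\in2\mathcal B_n$ is
$$r_n^{-4}\int_0^t\int_{\mathcal B_l}\big(k(x/r_n,y/r_n)+o(1)\big)|\Sigma_l(y,s)|\,dy\,ds,$$
where
$$k(x,y):=-\nabla\rho(x)\cdot\nabla_x\Big(\nabla^2\Gamma_0(x-y):\frac{E(y)}{|E(y)|}\Big).$$
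The function $k$ is invariant under simultaneous rotations of $x$ and $y$, and it is bounded on the sets involved. The number $k_0:=k(1,i/2)$ is a nonzero multiple of
$$\partial_1^2\partial_2\Gamma_0(1-i/2)=-\pi^{-1}\operatorname{Im}\big[(1-i/2)^{-3}\big]\ne0 .$$
Choose $\e$ so that $|k/k_0-1|\le1/32$ on $B_{2\e}(1)\times B_{\e/2}(i/2)$. For $t\in I_n$, the contribution of $\Sigma_{n+1}$ to $d^\pm(t)$ is then
$$k_0c_6\,r_n^{-4}r_{n+1}^N\tau_{n+1}(t_n-t_{n+1}),$$
up to a relative error of $1/32+o(1)$. The terms $l\ge n+2$ add a relative error $C2^{-N}$ with $C$ independent of $N$, and we fix $N$ to make it at most $1/32$. The last displayed quantity is a constant times $r_n^{N+4\gamma}$. We define $c_*$ as the modulus of this constant and $j$ as its sign. Then \eqref{shift} holds if $n_0$ is large.

\textbf{Step 3. The displacement of $\varphi$}

On $2\mathcal B_n\times(0,t_n+\tau_n)$ let $\varphi^\pm:=\Theta^{-1}(\rho+d^\pm(t))$. The functions $\beta(\varphi^\pm)$ are affine in $\rho$, hence harmonic. Moreover $\pm(\partial_t+u\cdot\nabla)\varphi^\pm\ge0$ and $\varphi^\pm(0)=\varphi_0$. Let $\eta$ be a cutoff between $\mathcal B_n$ and $2\mathcal B_n$, let $l>2$, and set $y:=\int_\Omega\eta^l(\varphi-\varphi^+)_+$. We test by $\eta^l$ times a Lipschitz approximation of $\mathbf 1_{\{\varphi>\varphi^+\}}$, that is, we use Kato's inequality. By \eqref{growth}, \eqref{nash} and H\"older's inequality,
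\begin{align*}
y'&\le\int_\Omega(\varphi-\varphi^+)_+\big(|u||\nabla\eta^l|+Ct^{-2q\alpha}|\Delta\eta^l|\big)\\
&\le C_l\big(r_n^{-1}\|u\|_{L^\infty}+r_n^{-2}t^{-2q\alpha}\big)y^{1-2/l}.
\end{align*}
Since $5q\alpha\le\gamma$, the integral of the last bracket over $(0,2t_n)$ is $O(r_n^{\gamma/10})$. Thus $y\le C_lr_n^{l\gamma/20}$, with $l$ arbitrary. The same argument applies to $(\varphi^--\varphi)_+$, and also to $\varphi^*$. By \eqref{shift} and Chebyshev's inequality,
\begin{equation}
|\Theta(\varphi)-\rho-j\delta_n|\le\delta_n/4,\qquad|\Theta(\varphi^*)-\rho|\le\delta_n/4\label{lock}
\end{equation}
on $\mathcal B_n\times I_n$, outside a set of measure $O(r_n^\infty)$.

We repeat the argument on $B_{2R}(0)$, where $R:=r_n^{1/4}$, with the constant lower barrier $\Theta^{-1}(-\log(2R))$. Together with \eqref{nu}, it shows that
\begin{equation}
|\nu(\varphi)-1|\le Cr_n^{N/4}\quad\mbox{on }B_R(0)\times(0,2t_n),\label{core}
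\end{equation}
again outside a set of measure $O(r_n^\infty)$.

\textbf{Step 4. The second solution}

We estimate $\Xi(w)-\Sigma$ in $L^4(Q_{2t_n})$. By \eqref{phase}, \eqref{ustar} and \eqref{lock}, used for all indices $l\ge n$,
$$\|2(\nu(\varphi)-\nu(\varphi^*))Du^*-\Sigma\|_{4,2t_n}\le Cr_n^{N-2}\delta_n+O(r_n^\infty)\le Ce_n .$$
By \eqref{nu}, Lemma \ref{const} and the definition of $\mathcal K$,
$$\|(\nu(\varphi)-1)D(w-\mathcal S\Sigma)\|_{4,2t_n}\le Cr_{n_0}^Nr_n^{-1/2}e_n .$$
The $L^4$ norm of $(\nu(\varphi)-1)D\mathcal S\Sigma$ over $\{|x|\ge R\}$ is at most $Ce_n$, by \eqref{far} and \eqref{near}. Over $\{|x|<R\}$ it is at most $Cr_n^{N/4}r_n^{N-2}\le Ce_n$, by \eqref{core} and the bound $\|\nabla\mathcal S\Sigma\|_{8,2t_n}\le Cr_n^{N-2}$. Finally, the inequality $\|w\|_{L^8}^2\le C\|w\|\|\nabla w\|_{L^4}$ gives
$$\|u\otimes u-u^*\otimes u^*\|_{4,2t_n}\le Cr_n^{2N-4}\le Ce_n .$$
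Altogether $\|\Xi(w)-\Sigma\|_{4,2t_n}\le r_n^{-1/2}e_n$ for all $n\ge n_0$, if $n_0$ is large. Hence $\mathcal S\Xi$ maps $\mathcal K$ into itself.

If $w_l\to w$ in $\mathcal K$, then $\nabla w_l\rightharpoonup\nabla w$ in $L^4(Q_T)$, and $\varphi[u^*+w_l]\to\varphi[u^*+w]$ in $L^2(Q_T)$ by \eqref{dep}. Therefore $\Xi(w_l)\rightharpoonup\Xi(w)$ in $L^4(Q_T)$, and $\mathcal S\Xi$ is continuous. Schauder's theorem provides a fixed point, and so a weak solution $[u,\varphi]$ with the same data as $[u^*,\varphi^*]$. Since $|j|=1$ in \eqref{lock}, the two solutions are different.
\end{proof}

\end{document}
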